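# A short proof of the Sued–Yohai limit theorem for location estimation with missing responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sued and Yohai estimate the distribution of a response that is missing at random by convolving the empirical distributions of regression residuals and fitted values. Their main result is that location functionals of this estimate, including the median, are strongly consistent and asymptotically normal. We give a short, self-contained proof under weaker hypotheses. One mean-and-variance computation at a fixed parameter value, followed by rounding the regression estimate to a fixed lattice, handles smooth functionals and the median together. We also correct a factor in the printed variance of the median.

## 1. The theorem

Let $z_i=(x_i,a_i,u_i)$, $i\ge1$, be i.i.d., with $a_i\in\{0,1\}$, $\eta=Ea_1>0$, and $u_i$ independent of $(x_i,a_i)$. The response
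$$
y_i=r_i+u_i,\qquad r_i=g(x_i,\beta_0),\qquad \beta_0\in\mathbb R^q,
$$
is observed when $a_i=1$. Write $R_0$, $K_0$ and $F_0=R_0*K_0$ for the laws of $r_i$, $u_i$ and $y_i$. We identify laws with their distribution functions.

Let $m=\sum_{i\le n}a_i$, so that $m/n\to\eta$ almost surely. Given an estimator $\hat\beta_n$, put
$$
\hat y_{ij}=y_i-g(x_i,\hat\beta_n)+g(x_j,\hat\beta_n),\qquad
\hat F_n=\frac1{nm}\sum_{i,j\le n}a_i\,\delta_{\hat y_{ij}} .
$$
For a functional $T$, the estimate of $\mu_0=T(F_0)$ is $\hat\mu_n=T(\hat F_n)$. A *median* of $F$ is any $\mu$ with $F(\mu-)\le\frac12\le F(\mu)$. Any measurable choice of median is allowed.

The assumptions of Sued and Yohai [10] are as follows. The first is a standing assumption there.

- **A0.** $g$ is twice continuously differentiable in $\beta$. For some ball $N$ about $\beta_0$, $E\sup_N|\nabla_\beta g(x_1,\cdot)|^2<\infty$ and $E\sup_N\|\nabla^2_\beta g(x_1,\cdot)\|<\infty$.
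- **A1.** $\hat\beta_n\to\beta_0$ almost surely.
- **A2.** $t_n:=\sqrt n(\hat\beta_n-\beta_0)=n^{-1/2}\sum_i a_iI_R(x_i,y_i)+o_P(1)$, with centred, square-integrable summands.
- **A3.** $T$ is weakly continuous at $F_0$.
- **A4.** $\sqrt n(\hat\mu_n-\mu_0)=\sqrt n\int h\,d\hat F_n+o_P(1)$, where $h$ is differentiable, $h'$ is bounded, $\int h\,dF_0=0$ and $\int h^2dF_0<\infty$.

We replace A0 by a weaker condition.

- **G.** Each $g(x,\cdot)$ is differentiable at $\beta_0$, and $|g(x,\beta)-g(x,\tilde\beta)|\le L(x)|\beta-\tilde\beta|$ for $\beta,\tilde\beta$ in a ball $N$ about $\beta_0$, where $EL(x_1)<\infty$.

Write $L_i=L(x_i)$ and $\dot g_i=\nabla_\beta g(x_i,\beta_0)$. By the mean value theorem, A0 implies G with $EL_1^2<\infty$.

Asymptotic normality concerns two cases.

**Smooth case.** A4 holds and $EL_1^2<\infty$.

**Median case.** $T$ is the median, $K_0$ has a bounded continuous density $k_0$, and $f_0(\mu_0)>0$. Here $f_0(y)=Ek_0(y-r_1)$ is the continuous density of $F_0$. In this case we define
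$$
h(y)=\frac{\frac12-\mathbf 1\{y\le\mu_0\}}{f_0(\mu_0)} .
$$

In both cases put
$$
h_1(u)=\int h(u+r)\,dR_0(r),\qquad h_2(r)=\int h(u+r)\,dK_0(u),
$$
$$
W_n=\frac1{\sqrt n}\sum_{i\le n}\{a_ih_1(u_i)+\eta h_2(r_i)\},\qquad
c=E\big[a_1h_2'(r_2)(\dot g_2-\dot g_1)\big].
$$
The derivative $h_2'$ is computed in (4) below.

**Theorem.**

**(a)** *Suppose that A1 holds and that every $g(x,\cdot)$ is continuous on a ball $N$ about $\beta_0$. Then, almost surely, $\hat F_n\to F_0$ weakly. Moreover, $\hat\mu_n\to\mu_0$ almost surely if A3 holds, or if $T$ is the median and $F_0$ has a unique median.*

**(b)** *Suppose that G holds and $t_n=O_P(1)$. In both the smooth case and the median case,*
$$
\sqrt n(\hat\mu_n-\mu_0)=Z_n+o_P(1),\qquad Z_n:=\eta^{-1}(W_n+c^\top t_n). \tag{1}
$$
*In particular, under A2, $\sqrt n(\hat\mu_n-\mu_0)\to_d N(0,\tau^2)$, where*
$$
\tau^2=\eta^{-2}E\big[\{a_1h_1(u_1)+\eta h_2(r_1)+a_1c^\top I_R(x_1,y_1)\}^2\big]. \tag{2}
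$$

This contains Theorems 1, 2 and 3 of [10]. The functions called $e$ and $f$ there are $a_ih_1(u_i)$ and $\eta h_2(r_i)$. The hypothesis of their Theorem 3(a), that $F_0$ is continuous and strictly increasing at $\mu_0$, makes the median unique.

There is one discrepancy. For the median, the arXiv version of [10] prints $c/\eta$ in place of $c$ in (2). Section 5 shows that this must be corrected. The breakdown bound of [10] and its verification of A1–A4 for MM functionals are separate results, which we do not treat.

## 2. Earlier proofs and what is new

The proofs in [10] use ten auxiliary results, numbered as in the arXiv version.

| Result | Proof in [10] | Proof here |
|---|---|---|
| Consistency | Lemmas 9–11 | One inequality for characteristic functions |
| Smooth case | Taylor expansion, a uniform strong law for double sums (Lemma 12), and the U-statistic projection theorem | One lemma and a Lipschitz bound |
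| Median | A U-statistic version of Huber's equicontinuity lemma [5, Lemma 3], its specialisation, and a separate proof of $\sqrt n$-consistency (results 13–18) | The same lemma and monotonicity |

The two uniform limit theorems, Lemma 12 and Proposition 14, are not proved in full in [10]. The reader is asked to adapt earlier proofs to U-statistics. Lemma 12 also requires a continuous kernel, which A0–A4 do not guarantee.

Müller [8, Corollary 2.2] had earlier expanded $\int h\,d\hat F_n$ for smooth $h$, under Lipschitz conditions on $h'$ and on $\nabla_\beta g$. This covers neither all of A4 nor the median. Later papers [1, 7] carry the estimator over to missing covariates and doubly protected estimation.

Another possible route is the general theory of U-statistics with estimated parameters, due to Sukhatme [11] and Randles [9]; see also [2]. Besides the proof of that theory, this route needs moment bounds for local suprema of the kernel, a reduction of the double sum to a U-statistic, and Hoeffding's central limit theorem.

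**What is new** is a single elementary proof of both cases that needs none of this machinery. We bracket the statistic at the estimated parameter between two copies of *the same statistic* with shifted arguments. One moment computation therefore gives the main term, the effect of estimating $\beta_0$, and the width of the bracket. That width converges to a constant proportional to the lattice mesh, so a lattice independent of $n$ suffices. The only limit theorems used are the law of large numbers and the central limit theorem for i.i.d. variables, dominated convergence, Slutsky's lemma, and Lévy's continuity theorem.

The proof also needs fewer hypotheses. It uses no second derivative of $g$, no continuity of $g$ in $x$, and no continuity of $h'$. Part (b) uses neither A1 nor A3. For the median, a first moment of $L$ is enough.

The individual devices are classical, and we prove what we use of them. The projection is Hoeffding's [4]. Rounding an estimator is Le Cam's discretisation device, and finite grids also underlie [9, 11]. Monotone bracketing is familiar from the Glivenko–Cantelli theorem and from residual empirical processes [6]. The final inversion follows an idea of Ghosh [3].

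## 3. Proof of (a)

Let $K_n=m^{-1}\sum_ia_i\delta_{u_i}$ and $R_n=n^{-1}\sum_j\delta_{r_j}$. Since $a_i$ and $u_i$ are independent, the strong law at rational points shows that, almost surely, $K_n\to K_0$ and $R_n\to R_0$ weakly.

Put $d_i=\min(1,|g(x_i,\hat\beta_n)-r_i|)$ and, for large integers $k$,
$$
\omega_k(x)=\sup_{|\beta-\beta_0|<1/k}\min(1,|g(x,\beta)-g(x,\beta_0)|).
$$
By continuity, $\omega_k$ is measurable and $\omega_k\downarrow0$. By A1 and the strong law, almost surely $\limsup_n n^{-1}\sum_id_i\le E\omega_k(x_1)$ for every such $k$. Hence $n^{-1}\sum_id_i\to0$ almost surely.

Write $\varphi_F$ for the characteristic function of $F$. We have $|e^{\mathrm i\theta y}-e^{\mathrm i\theta\tilde y}|\le(2+|\theta|)\min(1,|y-\tilde y|)$ and $\min(1,|\hat y_{ij}-u_i-r_j|)\le d_i+d_j$. Averaging with weights $a_i/(nm)$ gives
$$
|\varphi_{\hat F_n}(\theta)-\varphi_{K_n}(\theta)\varphi_{R_n}(\theta)|
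\le(2+|\theta|)\Big(\frac1m+\frac1n\Big)\sum_id_i .
$$
So, outside a single null set, $\varphi_{\hat F_n}\to\varphi_{K_0}\varphi_{R_0}=\varphi_{F_0}$ pointwise. Thus $\hat F_n\to F_0$ weakly, and A3 gives $\hat\mu_n\to\mu_0$.

For the median we use an immediate consequence of the definition:
$$
F(\alpha)<\tfrac12<F(\alpha')\quad\Longrightarrow\quad\text{every median of $F$ lies in }[\alpha,\alpha']. \tag{3}
$$
Take continuity points $\alpha<\mu_0<\alpha'$ of $F_0$, arbitrarily close to $\mu_0$. If the median of $F_0$ is unique, the premise of (3) holds for $F_0$, and hence eventually for $\hat F_n$. Therefore $\hat\mu_n\to\mu_0$. ∎

## 4. Proof of (b)

We begin with two facts that hold in both cases.

First, $u_i+r_j$ has law $F_0$ for all $i,j$, including $i=j$. The variables $h_1(u_1)$ and $h_2(r_1)$ are conditional expectations of $h(y_1)$. They are therefore centred, with $L^2$ norms at most $\sigma:=\|h(y_1)\|_2$. In particular, $W_n$ and $Z_n$ are $O_P(1)$.

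Second, $h_2$ has a bounded derivative:
$$
h_2'(r)=\int h'(u+r)\,dK_0(u)\quad\text{(smooth case)},\qquad
h_2'(r)=\frac{k_0(\mu_0-r)}{f_0(\mu_0)}\quad\text{(median case)}. \tag{4}
$$
In the smooth case, the integral defining $h_2(r)$ converges for some $r$ by Fubini's theorem, and hence for all $r$ because $h$ is Lipschitz. Dominated convergence then gives (4). In the median case, differentiate $h_2(r)=\{\frac12-K_0(\mu_0-r)\}/f_0(\mu_0)$.

### Step 1. A fixed parameter value

For $t$ with $\beta_0+t/\sqrt n\in N$, let
$$
y_{ij}(t)=y_i-g(x_i,\beta_0+t/\sqrt n)+g(x_j,\beta_0+t/\sqrt n).
$$
Thus $y_{ij}(0)=u_i+r_j$ and $y_{ij}(t_n)=\hat y_{ij}$. Every argument $t$ used below is fixed or $O_P(1)$, so it is admissible with probability tending to one.

Fix $s\in\mathbb R$, and for $b\in\mathbb R$ define
$$
S_n(t,b)=n^{-3/2}\sum_{i,j}a_i\,h\Big(y_{ij}(t)+\frac{b(L_i+L_j)-s}{\sqrt n}\Big).
$$
The shifts $b$ and $s$ are needed only for the median. In the smooth case the reader may set $b=s=0$.

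**Lemma.** *Let $\lambda=E[a_1h_2'(r_2)(L_1+L_2)]$ and $\gamma=\eta\,Eh_2'(r_1)$. For fixed $t$, $b$ and $s$,*
$$
S_n(t,b)=W_n+c^\top t+\lambda b-\gamma s+o_P(1). \tag{5}
$$

*Proof.* Write the argument of $h$ as $u_i+r_j+v_{ij}/\sqrt n$. For each $n$, the variable $v_{ij}$ is a function of $(x_i,x_j)$ alone. By G,
$$
|v_{ij}|\le V_{ij}:=(|t|+|b|)(L_i+L_j)+|s|,\qquad
v_{ij}\to t^\top(\dot g_j-\dot g_i)+b(L_i+L_j)-s .
$$
We have the identity
$$
S_n(t,b)=W_n+n^{-3/2}\sum_{i,j}\kappa_{ij}+n^{-3/2}\sum_{i,j}\psi_{ij},
$$
where
$$
\begin{aligned}
\kappa_{ij}&=a_ih(u_i+r_j)-a_ih_1(u_i)-\eta h_2(r_j),\\
\psi_{ij}&=a_i\{h(u_i+r_j+v_{ij}/\sqrt n)-h(u_i+r_j)\}.
\end{aligned}
$$

*The $\kappa$-sum tends to zero.* For $i\ne j$, independence gives $E[\kappa_{ij}\mid z_i]=E[\kappa_{ij}\mid z_j]=0$. So $E\kappa_{ij}\kappa_{kl}=0$ whenever some index occurs exactly once among $i,j,k,l$, as one sees by integrating out that observation. At most $3n^2$ quadruples remain, and $\|\kappa_{ij}\|_2\le3\sigma$. Hence
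$$
E\Big(n^{-3/2}\sum_{i,j}\kappa_{ij}\Big)^2\le27\sigma^2/n\to0 .
$$

*The variance of the $\psi$-sum tends to zero.* In the smooth case, $|\psi_{ij}|\le\|h'\|_\infty V_{ij}/\sqrt n$ with $V_{ij}\in L^2$. In the median case, $\psi_{ij}$ is uniformly bounded and tends to $0$ off the null event $\{u_i+r_j=\mu_0\}$. In both cases $E\psi_{ij}^2\to0$. Now $\psi_{ij}$ and $\psi_{kl}$ are independent unless they share an index, which happens for at most $4n^3$ quadruples. Hence
$$
\operatorname{Var}\Big(n^{-3/2}\sum_{i,j}\psi_{ij}\Big)\le4\max(E\psi_{11}^2,E\psi_{12}^2)\to0 .
$$

*The mean of the $\psi$-sum converges.* It equals $n^{-1/2}E\psi_{11}+(1-1/n)\sqrt n\,E\psi_{12}$, and the first term tends to $0$. In the second, integrate out $u_1$, which is independent of $(a_1,x_1,x_2)$:
$$
\sqrt n\,E\psi_{12}=E\big[a_1\sqrt n\,\{h_2(r_2+v_{12}/\sqrt n)-h_2(r_2)\}\big]
\longrightarrow c^\top t+\lambda b-\gamma s .
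$$
The limit follows from dominated convergence, with the integrable bound $\|h_2'\|_\infty V_{12}$. Chebyshev's inequality now gives (5). ∎

### Step 2. The estimated parameter

We use the following observation.

> **Rounding principle.** Suppose that $\rho_n(t)=o_P(1)$ for each point $t$ of a fixed lattice $\Lambda$. If $t_n^*$ takes values in $\Lambda$ and is $O_P(1)$, then $\rho_n(t_n^*)=o_P(1)$.

Indeed, whatever the dependence between $t_n^*$ and $\rho_n$,
$$
P(|\rho_n(t_n^*)|>\delta)\le P(|t_n^*|>M)+\sum_{t\in\Lambda,\ |t|\le M}P(|\rho_n(t)|>\delta).
$$
The sum has finitely many terms. Let $n\to\infty$ and then $M\to\infty$.

Fix $\varepsilon>0$. Round the coordinates of $t_n$ down to multiples of $\varepsilon/\sqrt q$, obtaining $t_n^*$ with $|t_n-t_n^*|\le\varepsilon$. By the rounding principle, (5) holds with $t=t_n^*$ for each fixed $b$. By G,
$$
|y_{ij}(t_n)-y_{ij}(t_n^*)|\le\varepsilon(L_i+L_j)/\sqrt n. \tag{6}
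$$

In the smooth case, (6) gives
$$
|S_n(t_n,0)-S_n(t_n^*,0)|\le2\varepsilon\|h'\|_\infty\,\frac1n\sum_iL_i
=2\varepsilon\|h'\|_\infty EL_1+o_P(1).
$$

In the median case, $h$ is nondecreasing. By (6), both $S_n(t_n,0)$ and $S_n(t_n^*,0)$ lie between $S_n(t_n^*,-\varepsilon)$ and $S_n(t_n^*,\varepsilon)$. So (5) gives
$$
|S_n(t_n,0)-S_n(t_n^*,0)|\le S_n(t_n^*,\varepsilon)-S_n(t_n^*,-\varepsilon)=2\lambda\varepsilon+o_P(1).
$$

In either case, applying (5) to $S_n(t_n^*,0)$ yields
$$
|S_n(t_n,0)-W_n-c^\top t_n+\gamma s|\le C\varepsilon+o_P(1),
$$
with a constant $C$ independent of $\varepsilon$. As $\varepsilon$ is arbitrary, the left side is $o_P(1)$. Multiplying by $n/m\to1/\eta$, we conclude that for every fixed $s$,
$$
\sqrt n\int h(y-s/\sqrt n)\,d\hat F_n(y)=Z_n-s\,Eh_2'(r_1)+o_P(1). \tag{7}
$$

### Step 3. Conclusion

In the smooth case, (1) follows from A4 and (7) with $s=0$.

In the median case, $Eh_2'(r_1)=1$ by (4), so (7) reads
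$$
\frac{\sqrt n}{f_0(\mu_0)}\Big\{\frac12-\hat F_n\Big(\mu_0+\frac s{\sqrt n}\Big)\Big\}=Z_n-s+o_P(1). \tag{8}
$$
Fix $\varepsilon>0$, and put
$$
s_n^-=\varepsilon(\lfloor Z_n/\varepsilon\rfloor-1),\qquad s_n^+=\varepsilon(\lfloor Z_n/\varepsilon\rfloor+2).
$$
These points of $\varepsilon\mathbb Z$ are $O_P(1)$. They lie below and above $Z_n$ respectively, at distances between $\varepsilon$ and $2\varepsilon$. By the rounding principle, (8) holds at $s=s_n^\pm$. So, with probability tending to one,
$$
\hat F_n(\mu_0+s_n^-/\sqrt n)<\tfrac12<\hat F_n(\mu_0+s_n^+/\sqrt n).
$$
On this event, (3) gives $|\sqrt n(\hat\mu_n-\mu_0)-Z_n|\le2\varepsilon$. This proves (1).

Finally, under A2,
$$
Z_n=\frac1{\eta\sqrt n}\sum_i\{a_ih_1(u_i)+\eta h_2(r_i)+a_ic^\top I_R(x_i,y_i)\}+o_P(1).
$$
The summands are i.i.d., centred and square-integrable. The central limit theorem gives the normal limit with variance (2). ∎

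## 5. The constant for the median

In the smooth case, (4) gives $c=E[a_1h'(u_1+r_2)(\dot g_2-\dot g_1)]$, which is exactly the constant in [10, Theorem 2]. In the median case it gives
$$
c=\frac{E[a_1k_0(\mu_0-r_2)(\dot g_2-\dot g_1)]}{f_0(\mu_0)} .
$$
Theorem 3(b) in the arXiv version of [10] substitutes $c^*=c/\eta$ into (2). By (1), $c^*$ is the correct coefficient of $t_n$ in the expansion of $\sqrt n(\hat\mu_n-\mu_0)$. But (2) already carries the factor $\eta^{-2}$, so the substitution divides this term by $\eta$ twice.

The following example shows that the two formulas differ under the hypotheses of [10]. Take $g(x,\beta)=\beta x$, $\beta_0=0$ and $u\sim N(0,1)$. Let $x$ be uniform on $\{0,1\}$, with
$$
P(a=1\mid x=0)=\tfrac14,\qquad P(a=1\mid x=1)=\tfrac34 .
$$
Let $\hat\beta_n$ be the mean observed response at $x=1$ minus that at $x=0$. Then A0–A2 hold, with $I_R(1,y)=8y/3$ and $I_R(0,y)=-8y$.

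Here $\eta=\frac12$, $h_1=h$, $h_2(r_1)=0$ and $c=E[a_1(x_2-x_1)]=-\frac18$. Also
$$
E[a_1h(u_1)^2]=\frac\pi4,\qquad E[a_1I_R^2]=\frac{32}3,\qquad E[a_1h(u_1)I_R]=0 .
$$
The limiting variance (2) is therefore $\pi+\frac23$, whereas the printed formula gives $\pi+\frac83$.
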